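\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\spec}{sp}

\begin{document}

\title[A weight composed with an inner function]{The Muckenhoupt constant of a weight composed with an inner function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For $p\ne2$ we give a two-sided estimate for the $A_p$ constant of $w\circ\varphi$, where $w$ is any weight on the unit circle and $\varphi$ is any inner function, in terms of the singular values of $\varphi$. This describes all pairs $(w,\varphi)$ for which $w\circ\varphi\in A_p$. We also determine when a Toeplitz operator with symbol $\psi\circ\varphi$ is invertible on $H^p$.
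\end{abstract}

\section{Introduction}

Let $\D$ denote the open unit disc, $\T$ its boundary and $m$ the normalized Lebesgue measure on $\T$. In what follows, $\varphi$ is a non-constant inner function and $w$ is a weight, that is, a measurable function on $\T$ with $0<w<\infty$ almost everywhere. Preimages of null sets under the boundary function of $\varphi$ are null sets, so
\begin{align*}
(w\circ\varphi)(\zeta)=w(\varphi(\zeta)),\quad \zeta\in\T,
\end{align*}
is again a weight. Our purpose is to decide when it is a Muckenhoupt weight, and to apply the answer to Toeplitz operators on the Hardy space $H^p$.

Let $1<p<\infty$ and $p'=p/(p-1)$. Write $w_*=w^{1-p'}$, and let $\av{f}{I}$ be the mean of $f$ over an arc $I\subset\T$. The weight $w$ belongs to the class $A_p$ if
$$[w]_p=\sup_I\av{w}{I}\av{w_*}{I}^{p-1}$$
is finite, where $I=\T$ is allowed. By the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}, this happens exactly when the Riesz projection $P_+$ is bounded on $L^p(w)$. Moreover, each of the numbers $[w]_p$ and $\Vert P_+\Vert_{L^p(w)}$ has a bound depending only on the other and on $p$.

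For $\psi\in L^\infty$, the Toeplitz operator $T_\psi$ acts on $H^p$ by $T_\psi f=P_+(\psi f)$. We call $\psi$ factorizable if $1/\psi\in L^\infty$ and
\begin{align}\label{eq_fact}
\psi=\psi_-\psi_+,\qquad \overline{\psi_-},\ 1/\psi_+\in H^p,\qquad 1/\overline{\psi_-},\ \psi_+\in H^{p'}.
\end{align}
The factors are then unique up to multiplicative constants, and we put $w_\psi=|\psi_+|^{-p}$. Simonenko's theorem \cite{sim} states that $T_\psi$ is invertible on $H^p$ if and only if $\psi$ is factorizable and $w_\psi\in A_p$. Background on these topics can be found in \cite{BS} and \cite{gar}.

Let $P[f]$ denote the Poisson integral of $f$, and set
$$\Lambda_w(b)=P[w](b)\,P[w_*](b)^{p-1},\quad b\in\D.$$
Boundedness of $\Lambda_w$ on all of $\D$ is the invariant $A_p$ condition; see \cite{TVZ}. It implies $A_p$ and is preserved by every inner function. For $p=2$ it is equivalent to $A_2$, so $w\circ\varphi\in A_2$ whenever $w\in A_2$. For $p\ne2$, however, B\"ottcher and Grudsky \cite{BG} constructed a weight $w\in A_p$ and a Blaschke product $\varphi$ with $w\circ\varphi\notin A_p$. Accordingly, $T_{\psi\circ\varphi}$ need not be invertible on $H^p$ when $T_\psi$ is. Grudsky and Shargorodsky \cite{GS1} later obtained a positive result for a special class of Blaschke products and applied it to the spectra of Toeplitz operators. Their survey \cite{GS2} raises the problem of describing the pairs $(w,\varphi)$ for which $w\circ\varphi\in A_p$. To our knowledge no necessary and sufficient condition has been given. We solve this problem, with no restriction on $w$ or $\varphi$, together with the corresponding problem for pairs $(\psi,\varphi)$.

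Recall that $s\in\D$ is a regular value of $\varphi$ if there is an open disc $V$ with $s\in V\subset\D$ such that $\varphi$ maps each component of $\varphi^{-1}(V)$ conformally onto $V$. The remaining points of $\D$ are the singular values. They form a set $S(\varphi)$, which is the closure in $\D$ of the critical and asymptotic values of $\varphi$; see \cite{IK} and \cite{IU} for its role in the theory of inner functions. We put
$$S_0(\varphi)=S(\varphi)\cup\{\varphi(0)\},\qquad S^*(\varphi)=\bigcup_{s\in S_0(\varphi)}[0,s],\qquad E(\varphi)=\overline{S(\varphi)}\cap\T,$$
where $[0,s]$ is the line segment, and $\sigma_s(z)=(s-z)/(1-\overline sz)$. The notation $A\lesssim B$ means that $A\le CB$ with $C$ depending only on $p$, and $A\asymp B$ means that $A\lesssim B$ and $B\lesssim A$. Both sides may be infinite.

We can now state the main results. Theorem \ref{thm1} reduces composition with an inner function to composition with disc automorphisms, and Theorem \ref{thm2} does the same for Toeplitz operators.

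\begin{theorem}\label{thm1}
Suppose that $p\ne2$. Then
\begin{align}\label{eq_main1}
[w\circ\varphi]_p\asymp\sup_{s\in S_0(\varphi)}[w\circ\sigma_s]_p.
\end{align}
Moreover, $w\circ\varphi\in A_p$ if and only if $w\in A_p$ and $\Lambda_w$ is bounded on $S^*(\varphi)$. If $\varphi(0)=0$, then
\begin{align}\label{eq_main2}
[w\circ\varphi]_p\asymp[w]_p+\sup_{b\in S^*(\varphi)}\Lambda_w(b).
\end{align}
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that $p\ne2$ and $\psi\in L^\infty$. The following statements about operators on $H^p$ are equivalent.
\begin{enumerate}
\item[(i)] $T_{\psi\circ\varphi}$ is invertible.
\item[(ii)] The operators $T_{\psi\circ\sigma_s}$, $s\in S_0(\varphi)$, have uniformly bounded inverses.
\item[(iii)] $T_\psi$ is invertible and $\Lambda_{w_\psi}$ is bounded on $S^*(\varphi)$.
\end{enumerate}
If $\varphi$ is not a finite Blaschke product, they hold if and only if $T_{\psi\circ\varphi}$ is Fredholm.
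\end{theorem}

In particular, the spectrum $\spec T_{\psi\circ\varphi}$ depends on $\varphi$ only through $S(\varphi)$, and it increases with this set. Two corollaries make the criteria explicit. The first concerns power weights and is proved in Section \ref{sec_pf1}.

\begin{corollary}\label{cor1}
Let $p\ne2$ and $w(\zeta)=\prod_{j=1}^n|\zeta-\alpha_j|^{\gamma_j}$, where the points $\alpha_j\in\T$ are distinct and $\gamma_j\in\mathbb R$. Then $w\circ\varphi\in A_p$ if and only if $-1<\gamma_j<p-1$ for all $j$, and $1-p<\gamma_j<1$ whenever $\alpha_j\in E(\varphi)$.
\end{corollary}

For $z_1,z_2\in\mathbb C$, let $L_p(z_1,z_2)$ be the closed lens consisting of $z_1$, $z_2$ and all other points $\lambda$ such that
$$\left|\Arg\frac{z_2-\lambda}{z_1-\lambda}\right|\ge\frac{2\pi}{\max\{p,p'\}}.$$
The second corollary is proved in Section \ref{sec_pf2}.

\begin{corollary}\label{cor2}
Let $p\ne2$, and let $\psi$ be continuous on $\T$ apart from finitely many jumps. Then, on $H^p$,
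\begin{align*}
\spec T_{\psi\circ\varphi}=\spec T_\psi\ \cup\bigcup_{\alpha\in E(\varphi)}L_p(\psi(\alpha-),\psi(\alpha+)).
\end{align*}
\end{corollary}

Every closed subset of $\T$ occurs as $E(\varphi)$. Indeed, if $Z\subset\D$ has no accumulation point in $\D$, then a universal covering map $\varphi\colon\D\to\D\setminus Z$ is inner and $S(\varphi)=Z$.

Section \ref{sec_prelim} gathers the auxiliary lemmas. Theorem \ref{thm1} is proved in Section \ref{sec_pf1}, and Theorem \ref{thm2} in Section \ref{sec_pf2}.

\section{Preliminary results}\label{sec_prelim}

We begin with some standard facts. L\"owner's lemma for inner functions says that
\begin{align}\label{eq_lowner}
P[f\circ\varphi](a)=P[f](\varphi(a))
\end{align}
for measurable $f\ge0$ and $a\in\D$. Thus $\Lambda_{w\circ\varphi}=\Lambda_w\circ\varphi$, and $\varphi$ preserves $m$ if $\varphi(0)=0$. For $a\in\D$, let
$$\tau_a(z)=\zeta_a\frac{z+|a|}{1+|a|z},\qquad\text{where }\zeta_a=a/|a|\text{ and }\zeta_0=1.$$
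This automorphism sends $-|a|$ to $0$, and it maps $[0,1)$ onto the radial segment $[a,\zeta_a)$. For $0<\delta\le\sqrt2$ put $\T_\delta=\{\zeta\in\T\colon|1+\zeta|\ge\delta\}$. We write $\T_+$ for the right half-circle $\T_{\sqrt2}$, and $I(a)=\tau_a(\T_+)$.

On $\T_\delta$ we have $\delta/2\le|1+|a|\zeta|\le2$, so $|\tau_a'|$ is comparable to $1-|a|$ there. Hence $\tau_a(\T_\delta)$ is an arc centred at $\zeta_a$, and
\begin{align}\label{eq_arc}
m(\tau_a(\T_\delta))\asymp1-|a|,\qquad \av{f}{\tau_a(\T_\delta)}\asymp\int_{\T_\delta}f\circ\tau_a\dm\le P[f](a)
\end{align}
for $f\ge0$, with constants depending on $\delta$. Only two values of $\delta$ will be used, and both are absolute constants. Every arc of measure less than $1/2$ is of the form $I(a)$, up to its end points. Therefore
\begin{align}\label{eq_sup}
[w]_p\asymp\Lambda_w(0)+\sup_{a\in\D}\av{w}{I(a)}\av{w_*}{I(a)}^{p-1}.
\end{align}

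When $p>2$, one of the two means in the $A_p$ condition can be replaced by a Poisson integral. This is where the assumption $p\ne2$ enters.

\begin{lemma}\label{lem_tail}
Let $p>2$ and $0<\delta\le\sqrt2$. For every weight $v$ and every $a\in\D$,
\begin{align*}
\left(\int_{\T_\delta}v\circ\tau_a\dm\right)P[v_*](a)^{p-1}\le C(p,\delta)[v]_p.
\end{align*}
\end{lemma}

\begin{proof}
Let $I=\tau_a(\T_\delta)$, and let $I_j$ be the concentric arc of measure $\min\{2^jm(I),1\}$. By \eqref{eq_arc} and the usual estimate of the Poisson kernel, $P[v_*](a)$ is at most $C(\delta)\sum_{j\ge0}2^{-j}\av{v_*}{I_j}$. Since $\av{v}{I}\le2^j\av{v}{I_j}$, we get
\begin{align*}
\av{v}{I}^{1/(p-1)}P[v_*](a)\le C(\delta)\sum_{j\ge0}2^{-j}\left(2^j[v]_p\right)^{1/(p-1)}.
\end{align*}
The series converges because $p>2$, and \eqref{eq_arc} gives the claim.
\end{proof}

The next lemma comes from testing on powers. It shows that the image of $m|_{\T_\delta}$ under an inner function dominates a multiple of $m$ outside one short arc, whose position is given by the first Taylor coefficient.

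\begin{lemma}\label{lem_coeff}
Let $u$ be inner with $u(0)=0$ and $u'(0)=d$. For measurable $g\ge0$ and $0<\delta\le1$,
\begin{align*}
\int_{\T_\delta}g\circ u\dm\ge\frac{3\delta^2}{4}\int_{\{\alpha\in\T\colon|\alpha+d|\ge2\delta\}}g\dm.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $g$ is bounded and vanishes where $|\alpha+d|<2\delta$. We have
\begin{align*}
\int_\T g(u(\zeta))|1+\zeta|^2\dm(\zeta)=\int_\T g(\alpha)\left(2+2\re(\overline\alpha d)\right)\dm(\alpha).
\end{align*}
Indeed, for the power $\alpha^n$ in place of $g$, both sides equal $2$, $d$ or $0$ according as $n=0$, $n=1$ or $n\ge2$. Negative powers follow by conjugation, and both sides are continuous on $L^2$.

Since $|d|\le1$, we have $2+2\re(\overline\alpha d)\ge|\alpha+d|^2$, so the right-hand side is at least $4\delta^2\int_\T g\dm$. The left-hand side is at most $4\int_{\T_\delta}g\circ u\dm+\delta^2\int_\T g\dm$.
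\end{proof}

We also need to know that an inner function which is close to a rotation stays close to it along a crosscut around $-1$. Put $\Delta=\{z\in\D\colon|1+z|<1/10\}$.

\begin{lemma}\label{lem_barrier}
There is an absolute constant $0<\eta\le1/200$ with the following property. If $u$ is inner, $u(0)=0$, $\xi\in\T$ and $|u'(0)+\xi|<\eta$, then every path in $\D$ from $0$ to $\Delta$ contains a point $z$ with $\re(\overline\xi u(z))\ge2/3$.
\end{lemma}

\begin{proof}
The function $f(z)=z+\overline\xi u(z)$ satisfies $\Vert f\Vert_2^2=2+2\re(\overline\xi u'(0))<2\eta$. For $\zeta\in\T$, let $Nf(\zeta)$ be the supremum of $|f|$ on the segment $[-3/4,\zeta)$. These segments lie in Stolz angles of a fixed aperture, so $\Vert Nf\Vert_2\le C\Vert f\Vert_2$ by the non-tangential maximal theorem. If $\eta$ is small enough, Chebyshev's inequality gives points $\zeta_\pm\in\T$ with
$$\pm\im\zeta_\pm>0,\qquad-7/8\le\re\zeta_\pm\le-3/4,\qquad Nf(\zeta_\pm)\le1/12.$$
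The segments $[-3/4,\zeta_+)$ and $[-3/4,\zeta_-)$ form a crosscut of $\D$ in the strip $-7/8\le\re z\le-3/4$, and this crosscut separates $0$ from $\Delta$. On it we have $\re(\overline\xi u(z))=\re f(z)-\re z\ge2/3$.
\end{proof}

The following fact goes back to Heins \cite{heins}; see also \cite{IK}. We include a proof because our domains reach the unit circle.

\begin{lemma}\label{lem_inner}
Let $U\subset\D$ be a simply connected domain and $\Omega$ a simply connected component of $\varphi^{-1}(U)$. If $\kappa\colon\D\to\Omega$ and $\lambda\colon U\to\D$ are conformal bijections, then $\lambda\circ\varphi\circ\kappa$ is inner.
\end{lemma}

\begin{proof}
For almost every $\zeta\in\T$, the functions $\kappa$ and $\varphi\circ\kappa$ have radial limits $\kappa(\zeta)\in\partial\Omega$ and $\ell(\zeta)$. It suffices to show that $\ell(\zeta)\notin U$ almost everywhere. If $\kappa(\zeta)\in\D$, then $\ell(\zeta)=\varphi(\kappa(\zeta))\notin U$, because $\Omega$ is a component of $\varphi^{-1}(U)$. If $\kappa(\zeta)\in\T$, then $\varphi$ has the radial limit $\ell(\zeta)$ at $\kappa(\zeta)$ by Lindel\"of's theorem. So $\ell(\zeta)\in U$ forces $\kappa(\zeta)$ into the null set where $\varphi$ has no unimodular radial limit. The preimage of this set under $\kappa$ is null, by L\"owner's lemma for self-maps of $\D$ (see \cite{pom}).
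\end{proof}

The last lemma of this section is the main step of the paper. It concerns the inner functions
$$\varphi_a=\tau_{\varphi(a)}^{-1}\circ\varphi\circ\tau_a,\quad a\in\D,$$
which fix the origin. Up to rotations, these are the normalized symbols used for composition operators on $BMOA$; see \cite{smith} and \cite{LL}. Distortion quantities related to $\varphi_a'(0)$ appear in \cite{IU}, and lower bounds for the hyperbolic derivative $|\varphi_a'(0)|$ are tied to the geometry of $\varphi$ in \cite{looi}. Here the argument of $\varphi_a'(0)$ matters as well as its modulus.

\begin{lemma}\label{lem_key}
Suppose that $\varphi(0)=0$, $9/10<|b|<1$ and $\xi\in\T$. Assume that either
\begin{enumerate}
\item[(a)] $\re\xi\ge0$, or
\item[(b)] $\re\xi\le0$ and $b\in S^*(\varphi)$.
\end{enumerate}
Then there are points $a\in\D$ with $\varphi(a)$ arbitrarily close to $b$ and $|\varphi_a'(0)+\xi|\ge\eta$.
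\end{lemma}

\begin{proof}
The domain $U=\tau_b(\{z\in\D\colon\re(\overline\xi z)<1/2\})$ contains $b$. In case (a) it also contains $0=\tau_b(-|b|)$, and we let $\Omega$ be the component of $\varphi^{-1}(U)$ containing $0$. In case (b) there is $x\in[0,1)$ such that $\tau_b(x)\in S(\varphi)$, and this point lies in $U$. Hence some component of $\varphi^{-1}(U)$ is not mapped conformally onto $U$, and we let $\Omega$ be such a component.

In both cases $\Omega$ is a component of the set where the harmonic function $\re(\overline\xi\,\tau_b^{-1}\circ\varphi)$ is less than $1/2$. By the maximum principle it is simply connected. Let $G=\lambda\circ\varphi\circ\kappa$ be the inner function of Lemma \ref{lem_inner}. By Frostman's theorem, there are points $c\in U$ arbitrarily close to $b$ such that $\sigma_{\lambda(c)}\circ G$ is a Blaschke product. Fix such a point, so close to $b$ that $|c|>9/10$ and $|\tau_b^{-1}(\tau_c(z))-z|\le1/6$ for all $z\in\D$. The Blaschke product is not constant, and in case (b) it is not an automorphism. So the equation $\varphi(a)=c$ has at least one solution in $\Omega$, and in case (b) at least two, counting multiplicity.

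Suppose that every solution $a\in\Omega$ satisfies $|\varphi_a'(0)+\xi|<\eta$. For each of them, $\tau_b^{-1}\circ\varphi\circ\tau_a=(\tau_b^{-1}\circ\tau_c)\circ\varphi_a$. Hence $\re(\overline\xi\varphi_a)<1/2+1/6=2/3$ on the domain $\tau_a^{-1}(\Omega)$, which contains $0$. Lemma \ref{lem_barrier} gives
\begin{align}\label{eq_miss}
\tau_a^{-1}(\Omega)\cap\Delta=\emptyset.
\end{align}

In case (a), the Schwarz lemma gives $|a|\ge|c|>9/10$. So $\tau_a^{-1}(0)=-|a|$ lies in $\Delta$, which contradicts \eqref{eq_miss}.

In case (b), all solutions are simple because $\varphi_a'(0)\ne0$. Take two of them, $a\ne a'$, with $|a'|\le|a|=r$. The point $z=\tau_a^{-1}(a')\ne0$ is a zero of $\varphi_a$, so the Schwarz lemma gives $|z|\ge|\varphi_a'(0)|>1-\eta$. The inequality $|\tau_a(z)|\le r$ reads $|z+r|\le r|1+rz|$, that is,
$$(1+r^2)|z|^2\le-2r\re z.$$
Therefore $\re z\le-|z|^2$, and $|1+z|^2\le1-|z|^2<2\eta\le1/100$. Thus $z\in\Delta$, which again contradicts \eqref{eq_miss}.
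\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec_pf1}

Replacing $(w,p)$ by $(w_*,p')$ raises both $[w]_p$ and $\Lambda_w$ to the power $p'-1$, and this replacement commutes with composition. So it is enough to treat $p>2$, which we assume until Theorem \ref{thm1} is proved. The proof consists of three lemmas. In the first one we split the supremum in \eqref{eq_sup} according to the position of $\varphi(a)$, as is done for $BMOA$ seminorms in \cite{LL}.

\begin{lemma}\label{lem_upper}
For every $\varphi$ and $w$,
\begin{align*}
[w\circ\varphi]_p\lesssim[w]_p+\sup_{b\in S^*(\varphi)}\Lambda_w(b).
\end{align*}
\end{lemma}

\begin{proof}
We apply \eqref{eq_sup} to $w\circ\varphi$. The first term equals $\Lambda_w(\varphi(0))$, and $\varphi(0)\in S^*(\varphi)$. Now fix $a\in\D$ and put $b=\varphi(a)$. By \eqref{eq_lowner} and \eqref{eq_arc},
\begin{align}\label{eq_push}
\av{f\circ\varphi}{I(a)}\lesssim P[f](b),\quad f\ge0.
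\end{align}
Let $B$ be the open Euclidean disc with centre $b$ and radius $8(1-|b|)$.

Suppose first that $B$ meets $S^*(\varphi)$. The nearest point projection onto $\{|z|\le|b|\}$ is a contraction which fixes $b$ and maps $S^*(\varphi)$ into itself. So there is $c\in B\cap S^*(\varphi)$ with $|c|\le|b|$. For $\zeta\in\T$ we have $|\zeta-c|\le9|\zeta-b|$, whence $P[f](b)\le81P[f](c)$. By \eqref{eq_push},
$$\av{w\circ\varphi}{I(a)}\av{w_*\circ\varphi}{I(a)}^{p-1}\lesssim\Lambda_w(c).$$

Suppose next that $B$ does not meet $S^*(\varphi)$. Then $\varphi$ is a covering over the convex set $V=B\cap\D$. Hence there is a univalent $g\colon V\to\D$ such that $\varphi(g(z))=z$ and $g(b)=a$. It has no zeros, since $\varphi(0)\notin V$. Also $|g(z)|\to1$ as $|z|\to1$, since $\varphi$ maps compact subsets of $\D$ to compact subsets of $\D$.

For $|z|>1$ we have $|1/\overline z-b|\le|1-\overline zb|\le|z-b|$, so reflection in $\T$ takes $B\setminus\overline\D$ into $V$. By the reflection principle, $g$ extends analytically to $B$, with $|g|=1$ on the arc $J=B\cap\T$ and $|g|>1$ on $B\setminus\overline\D$. The extension is injective off $J$. It is also injective on $J$, because otherwise the open mapping theorem would contradict injectivity on $V$. Thus $g$ is univalent on $B$.

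The Schwarz--Pick lemma for $\varphi$ gives $|g'(b)|\ge(1-|a|^2)/(1-|b|^2)$. By Koebe's one-quarter theorem, $g(B)$ contains the open disc with centre $a$ and radius
$$2|g'(b)|(1-|b|)>1-|a|^2.$$
This disc contains $I(a)$, since $|\tau_a(\zeta)-a|=(1-|a|^2)/|1+|a|\zeta|\le1-|a|^2$ for $\zeta\in\T_+$. As $\varphi=g^{-1}$ on $g(B)\cap\D$, it follows that $\varphi(I(a))\subset J$. Since $m(J)\lesssim1-|b|$, we obtain from \eqref{eq_push}, applied to $f\chi_J$, that
\begin{align*}
\av{f\circ\varphi}{I(a)}\lesssim P[f\chi_J](b)\le\frac{2}{1-|b|}\int_Jf\dm\lesssim\av{f}{J}.
\end{align*}
Taking $f=w$ and $f=w_*$ gives $\av{w\circ\varphi}{I(a)}\av{w_*\circ\varphi}{I(a)}^{p-1}\lesssim[w]_p$.
\end{proof}

\begin{lemma}\label{lem_lower}
If $\varphi(0)=0$, then
\begin{align*}
[w\circ\varphi]_p\gtrsim[w]_p+\sup_{b\in S^*(\varphi)}\Lambda_w(b).
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $Q=[w\circ\varphi]_p$ is finite. Then $w$ and $w_*$ are integrable, and Harnack's inequality gives
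\begin{align}\label{eq_small}
\Lambda_w(b)\lesssim\Lambda_w(0)=\Lambda_{w\circ\varphi}(0)\le Q,\quad|b|\le9/10.
\end{align}

Let $b$ and $\xi$ satisfy the assumptions of Lemma \ref{lem_key}. Put $\delta=\eta/4$ and $A_\xi=\{\alpha\in\T\colon|\alpha-\xi|\le2\delta\}$. Take a point $a$ given by that lemma, and let $c=\varphi(a)$. Then $|\alpha+\varphi_a'(0)|\ge2\delta$ for $\alpha\in A_\xi$. Lemma \ref{lem_coeff}, with $u=\varphi_a$ and $g=w\circ\tau_c$, yields
\begin{align*}
\int_{A_\xi}w\circ\tau_c\dm\lesssim\int_{\T_\delta}w\circ\varphi\circ\tau_a\dm.
\end{align*}
We multiply by $P[w_*](c)^{p-1}=P[w_*\circ\varphi](a)^{p-1}$ and apply Lemma \ref{lem_tail} to $v=w\circ\varphi$. This bounds the product by a constant times $Q$. The integral on the left is the Poisson integral of $w\chi_{\tau_c(A_\xi)}$ at $c$, so it is continuous in $c\ne0$. Letting $c\to b$, we obtain
\begin{align}\label{eq_piece}
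\left(\int_{A_\xi}w\circ\tau_b\dm\right)P[w_*](b)^{p-1}\lesssim Q.
\end{align}

A fixed number of arcs $A_\xi$ with $\re\xi\ge0$ cover $\T_+$. So \eqref{eq_arc} and \eqref{eq_piece} give
$$\av{w}{I(b)}\av{w_*}{I(b)}^{p-1}\lesssim Q$$
for all $|b|>9/10$. By \eqref{eq_arc} and \eqref{eq_small} the same holds for $|b|\le9/10$. Hence $[w]_p\lesssim Q$, by \eqref{eq_sup}.

If $b\in S^*(\varphi)$ and $|b|>9/10$, then \eqref{eq_piece} holds for every $\xi\in\T$. Covering $\T$ by a fixed number of arcs $A_\xi$, we get $\Lambda_w(b)\lesssim Q$. The remaining points of $S^*(\varphi)$ are covered by \eqref{eq_small}.
\end{proof}

\begin{lemma}\label{lem_segment}
For every $s\in\D$,
\begin{align*}
[w]_p+[w\circ\sigma_s]_p\asymp[w]_p+\sup_{b\in[0,s]}\Lambda_w(b).
\end{align*}
\end{lemma}

\begin{proof}
Since $S^*(\sigma_s)=[0,s]$, the upper estimate is a special case of Lemma \ref{lem_upper}. For the lower one we may assume, after a rotation, that $0\le s<1$. Let $b\in[0,s]$ and $a=\sigma_s(b)\in[0,s]$. Then $\sigma_s(\tau_a(z))=\tau_b(-z)$, because both automorphisms send $0$ to $b$ and $1$ to $-1$. Lemma \ref{lem_tail}, applied to $w$ at $b$ and to $w\circ\sigma_s$ at $a$, gives
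\begin{align*}
\left(\int_{\T_+}w(\tau_b(\zeta))\dm(\zeta)\right)P[w_*](b)^{p-1}&\lesssim[w]_p,\\
\left(\int_{\T_+}w(\tau_b(-\zeta))\dm(\zeta)\right)P[w_*](b)^{p-1}&\lesssim[w\circ\sigma_s]_p.
\end{align*}
The left-hand sides add up to $\Lambda_w(b)$.
\end{proof}

If $w\in A_p$, then $\Lambda_w$ is continuous on $\D$, and hence bounded on $[0,s]$. Since $\sigma_s$ is an involution, Lemma \ref{lem_segment} recovers the known fact that
\begin{align}\label{eq_mob}
w\in A_p\iff w\circ\sigma_s\in A_p,\quad s\in\D.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that $\varphi(0)=0$. Lemmas \ref{lem_upper} and \ref{lem_lower} give \eqref{eq_main2}. Since $0\in S_0(\varphi)$ and $[w\circ\sigma_0]_p=[w]_p$, Lemma \ref{lem_segment} then gives \eqref{eq_main1}.

In general, let $c=\varphi(0)$ and write $w\circ\varphi=(w\circ\sigma_c)\circ(\sigma_c\circ\varphi)$. The inner function $\sigma_c\circ\varphi$ fixes $0$, and $S_0(\sigma_c\circ\varphi)=\sigma_c(S_0(\varphi))$. Therefore
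\begin{align*}
[w\circ\varphi]_p\asymp\sup_{s\in S_0(\varphi)}[w\circ\sigma_c\circ\sigma_{\sigma_c(s)}]_p.
\end{align*}
The automorphism $\sigma_c\circ\sigma_{\sigma_c(s)}$ sends $0$ to $s$, so it is a rotation followed by $\sigma_s$. This proves \eqref{eq_main1}.

Finally, if $w\circ\varphi\in A_p$, then $w\in A_p$ by \eqref{eq_main1} and \eqref{eq_mob}, and $\Lambda_w$ is bounded on $S^*(\varphi)$ by \eqref{eq_main1} and Lemma \ref{lem_segment}. The converse is Lemma \ref{lem_upper}.
\end{proof}

For $p>2$ and $w\in A_p$, Lemma \ref{lem_tail} and H\"older's inequality show that $\av{w}{I(b)}P[w_*](b)^{p-1}$ stays between two positive constants. The condition on $\Lambda_w$ in Theorem \ref{thm1} then takes the form
$$\sup_{b\in S^*(\varphi)}\frac{P[w](b)}{\av{w}{I(b)}}<\infty,$$
which does not involve $p$. Thus $w\circ\varphi$ either belongs to $A_p$ or belongs to no class $A_q$ at all.

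We close the section with the case of power weights.

\begin{proof}[Proof of Corollary \ref{cor1}]
It is well known that $w\in A_p$ if and only if $-1<\gamma_j<p-1$ for all $j$. Assume this. Then $\Lambda_w$ is bounded near each point of $\overline\D$ other than the $\alpha_j$, and the closure of $S^*(\varphi)$ meets $\T$ exactly in $E(\varphi)$. By Theorem \ref{thm1}, it remains to study $\Lambda_w$ near a point $\alpha=\alpha_j\in E(\varphi)$.

For $\gamma>-1$, let $h_\gamma$ be the Poisson integral of $|\zeta-\alpha|^\gamma$. The part of $\T$ outside a small arc around $\alpha$ contributes an amount comparable to $1-|b|$ to each Poisson integral involved. So, for $b$ near $\alpha$, the function $\Lambda_w$ is comparable to
$$h_{\gamma_j}h_{\gamma_j^*}^{p-1},\qquad\text{where }\gamma_j^*=-\gamma_j/(p-1)>-1.$$
Jensen's inequality gives $h_\gamma(b)\ge|b-\alpha|^\gamma$. If $|\gamma|<1$, comparison with $\re(1-\overline\alpha z)^\gamma$ gives $h_\gamma(b)\le|b-\alpha|^\gamma/\cos(\pi\gamma/2)$. Hence $\Lambda_w$ is bounded near $\alpha$ if $\gamma_j<1$ and $\gamma_j^*<1$, that is, if $1-p<\gamma_j<1$.

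Now let $\gamma\ge1$. Choose $s_k\in S(\varphi)$ tending to $\alpha$, put $\varepsilon_k=|s_k-\alpha|$, and let $b_k\in[0,s_k]$ satisfy $1-|b_k|=\varepsilon_k$. Then $|b_k-\alpha|\le2\varepsilon_k$, and
\begin{align*}
\frac{h_\gamma(b_k)}{|b_k-\alpha|^\gamma}\ge C(\gamma)\,\varepsilon_k^{1-\gamma}\int_{\varepsilon_k}^1t^{\gamma-2}\,\mathrm dt\to\infty
\end{align*}
with $C(\gamma)>0$. So $\Lambda_w(b_k)\to\infty$ if $\gamma_j\ge1$ or $\gamma_j^*\ge1$.
\end{proof}

The set $S^*(\varphi)$ cannot be replaced by $S(\varphi)$ in Theorem \ref{thm1}. To see this, let $w(\zeta)=|\zeta-1|$ and $p>2$. Since $\Lambda_w$ tends to $1$ at every point of $\T\setminus\{1\}$, there are $s_k\to1$ with $\Lambda_w(s_k)\le2$. If $\varphi$ is a universal covering map of $\D\setminus\{s_k\colon k\ge1\}$, then $\Lambda_w$ is bounded on $S(\varphi)$, but $w\circ\varphi\notin A_p$ by Corollary \ref{cor1}.

\section{Proof of Theorem \ref{thm2}}\label{sec_pf2}

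We deduce Theorem \ref{thm2} from Theorem \ref{thm1} by means of two lemmas, whose arguments are standard in factorization theory; compare \cite{BG} and \cite{BS}. Recall that the adjoint of $T_\psi$ on $H^p$ is $T_{\overline\psi}$ on $H^{p'}$. If $\psi$ is factorizable and $u$ is inner, then Littlewood's subordination theorem shows that $\psi\circ u=(\psi_-\circ u)(\psi_+\circ u)$ is a factorization of the form \eqref{eq_fact}. Thus $\psi\circ u$ is factorizable, and
\begin{align}\label{eq_wcomp}
w_{\psi\circ u}=w_\psi\circ u.
\end{align}

\begin{lemma}\label{lem_fact}
If $\psi$ is factorizable, then $T_\psi$ is injective and has dense range. If $T_\psi$ is invertible, then
\begin{align*}
\Vert T_\psi^{-1}\Vert\le\Vert1/\psi\Vert_\infty\Vert P_+\Vert_{L^p(w_\psi)}\quad\text{and}\quad\Vert P_+\Vert_{L^p(w_\psi)}\lesssim\Vert\psi\Vert_\infty\Vert T_\psi^{-1}\Vert.
\end{align*}
\end{lemma}

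\begin{proof}
Let $f\in H^p$ and $g\in L^p$ satisfy $T_\psi f=P_+g$. Then $\psi f-g\in\overline{zH^p}$, so $\psi_+f-g/\psi_-\in\overline{zH^1}$. Since $\psi_+f\in H^1$, we get
\begin{align}\label{eq_inv}
\psi_+f=P_+(g/\psi_-).
\end{align}
Taking $g=0$ shows that $T_\psi$ is injective. The same argument applies to $\overline\psi=\overline{\psi_+}\,\overline{\psi_-}$ on $H^{p'}$, so the range is dense.

If $T_\psi$ is invertible, then \eqref{eq_inv} gives
$$\Vert T_\psi^{-1}P_+g\Vert_p=\Vert P_+(g/\psi_-)\Vert_{L^p(w_\psi)},\quad g\in L^p.$$
The map $g\mapsto g/\psi_-$ takes $L^p$ onto $L^p(w_\psi)$, and $\Vert g/\psi_-\Vert_{L^p(w_\psi)}=\Vert g/\psi\Vert_p$. Both estimates follow.
\end{proof}

\begin{lemma}\label{lem_back}
Suppose that $T_{\psi\circ\varphi}$ is invertible, or that it is Fredholm and $\varphi$ is not a finite Blaschke product. Then $T_\psi$ is invertible.
\end{lemma}

\begin{proof}
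Let $c=\varphi(0)$. By Simonenko's theorem, \eqref{eq_mob} and \eqref{eq_wcomp}, the operator $T_\psi$ is invertible if and only if $T_{\psi\circ\sigma_c}$ is. Replacing $(\psi,\varphi)$ by $(\psi\circ\sigma_c,\sigma_c\circ\varphi)$, we may assume that $\varphi(0)=0$.

Then $C_\varphi f=f\circ\varphi$ is an isometry of $L^p$ which commutes with $P_+$, so $T_{\psi\circ\varphi}C_\varphi=C_\varphi T_\psi$. A Fredholm operator maps closed subspaces to closed subspaces. Hence $T_\psi$ has closed range.

Suppose that $T_\psi f=0$ for some $f\ne0$. Then $(\psi\circ\varphi)(f\circ\varphi)\in\overline{\varphi H^p}$. Every bounded $k\in H^2\ominus\varphi H^2$ satisfies $\overline\varphi k\in\overline{zH^\infty}$, and so $(f\circ\varphi)k\in\ker T_{\psi\circ\varphi}$. Such functions $k$ are dense in $H^2\ominus\varphi H^2$, since they include its reproducing kernels. This space is non-zero, and it is infinite-dimensional unless $\varphi$ is a finite Blaschke product. This contradicts the assumption. Thus $T_\psi$ is injective. The same argument shows that its adjoint is injective, so $T_\psi$ is invertible.
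\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem_back}, applied to $\varphi$ and to $\sigma_{\varphi(0)}$, each of (i), (ii) and (iii) implies that $T_\psi$ is invertible. Assume this, and put $w=w_\psi\in A_p$.

By Simonenko's theorem and \eqref{eq_wcomp}, statement (i) means that $w\circ\varphi\in A_p$. All the operators $T_{\psi\circ\sigma_s}$ are invertible, by \eqref{eq_mob}. The norms $\Vert(\psi\circ\sigma_s)^{\pm1}\Vert_\infty$ do not depend on $s$. So Lemma \ref{lem_fact} and the Hunt--Muckenhoupt--Wheeden theorem show that (ii) means
$$\sup_{s\in S_0(\varphi)}[w\circ\sigma_s]_p<\infty.$$
The equivalence of (i), (ii) and (iii) now follows from Theorem \ref{thm1}.

Finally, suppose that $T_{\psi\circ\varphi}$ is Fredholm and $\varphi$ is not a finite Blaschke product. Then $T_\psi$ is invertible by Lemma \ref{lem_back}, so $\psi\circ\varphi$ is factorizable. By Lemma \ref{lem_fact}, $T_{\psi\circ\varphi}$ is injective and has dense range. Its range is closed, so it is invertible.
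\end{proof}

It remains to compute the spectrum for piecewise continuous symbols.

\begin{proof}[Proof of Corollary \ref{cor2}]
By Theorem \ref{thm2}, $\spec T_\psi\subset\spec T_{\psi\circ\varphi}$. After subtracting a constant from $\psi$, it suffices to assume that $T_\psi$ is invertible and to show that $T_{\psi\circ\varphi}$ is invertible exactly when $0$ lies in none of the lenses.

Let $\alpha_1,\dots,\alpha_n$ be the jump points of $\psi$. At any other point $\alpha$ the lens reduces to $\psi(\alpha)\ne0$. By the Gohberg--Krupnik criterion (see \cite[Chapter 5]{BS}), invertibility of $T_\psi$ means that $\psi=e^q\chi$, where $q$ is continuous and
\begin{align*}
\chi(\zeta)=\prod_{j=1}^n(1-\alpha_j/\zeta)^{\beta_j}(1-\zeta/\alpha_j)^{-\beta_j},\qquad-1/p<\re\beta_j<1/p'.
\end{align*}
Here $\psi(\alpha_j+)/\psi(\alpha_j-)=e^{2\pi i\beta_j}$.

The factor $e^q$ plays no role. Indeed, suppose that $T_{\chi\circ\varphi}$ is invertible. Write $q=q_0+\overline{q_1}+q_2$, where $q_1$ and $q_2$ are polynomials and $\Vert q_0\Vert_\infty$ is so small that $T_{(e^{q_0}\chi)\circ\varphi}$ is invertible. Then
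\begin{align*}
T_{\psi\circ\varphi}=T_{\exp(\overline{q_1\circ\varphi})}\,T_{(e^{q_0}\chi)\circ\varphi}\,T_{\exp(q_2\circ\varphi)}
\end{align*}
is a product of invertible operators. The converse follows in the same way from $\chi=e^{-q}\psi$.

The formula for $\chi$ is a factorization of the form \eqref{eq_fact}, and $w_\chi$ is comparable to $\prod_j|\zeta-\alpha_j|^{p\re\beta_j}$. By \eqref{eq_wcomp} and Corollary \ref{cor1}, the operator $T_{\chi\circ\varphi}$ is invertible if and only if $-1/p'<\re\beta_j<1/p$ whenever $\alpha_j\in E(\varphi)$. Put $r=\max\{p,p'\}$. In view of the range of $\re\beta_j$, this condition says that $|\re\beta_j|<1/r$. The interval $(-1/p,1/p')$ has length one and contains $(-1/r,1/r)$. So the condition is equivalent to $|\Arg e^{2\pi i\beta_j}|<2\pi/r$, that is, to $0\notin L_p(\psi(\alpha_j-),\psi(\alpha_j+))$.
\end{proof}

\end{document}
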